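\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\begin{center}
{\LARGE Root-$N$ Estimation of Causal Effects on a Network\\[4pt] without a Chain Graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Causal effects on a single network are usually estimated under one of
two assumptions: (i) a graphical model for the observed outcomes, which gives
parametric rates but does not accommodate contagion with hidden states; or (ii)
decay of interference with distance, which gives slower rates for policies such
as treating everyone. We show that the parametric rate does not require (i). We
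consider outcomes generated by an unknown finite-state local mechanism whose
dependence clusters have exponential tails. Examples are nonparametric threshold
models, finite-time contagion of any strength with hidden states, and
non-reversible equilibria with latent traits shared by neighbors. The mechanism
need not be identified. Our main theorem states that finitely many local patterns
determine the mean outcome of every unit under every allocation, with Lipschitz
stability uniform over the model. When these patterns recur in the network,
\emph{pattern g-computation} estimates all direct, spillover and total effects at
rate $N^{-1/2}$ from one observational snapshot. It comes with finite-sample
confidence bands, and a penalized version adapts to the number of hidden states.
For almost every threshold model, the same rate holds for the size of a cascade
that a larger program would trigger but that does not occur in the experiment.
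\end{abstract}

\section*{\centering 1. INTRODUCTION}

When influence travels along paths in a network, the outcome of each unit depends
on the treatments of all others. A study reveals one of the $2^N$ possible
allocations, usually far from those a policy maker would consider. Two kinds of
assumption have been used to pass from the first to the second: (i) a graphical
model for the observed variables, and (ii) a bound on the decay of interference
with distance.

Under (i), Tchetgen Tchetgen, Fulcher and Shpitser (2021) introduced
auto-g-computation. They model the network as a chain graph, estimate its Gibbs
factors, and evaluate the g-formula of Robins (1986) by simulation. Later work has
supplied doubly robust estimators (Liu, Zhang and Tchetgen Tchetgen, 2025) and
algorithms for dense networks (Bhattacharya and Sen, 2024, 2025). Ogburn et al.\
(2024) instead use structural equations with one step of transmission.

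A chain graph describes the equilibrium of a Gibbs sampler with compatible
conditionals (Lauritzen and Richardson, 2002). It approximates a snapshot of a
contagion process only in some settings (Ogburn, Shpitser and Lee, 2020). Wu and
Bhattacharya (2025) allow dependence between outcomes to come from contagion or
from latent confounding. They exclude the presence of both, and note that a
smooth, globally identified parameterization of that case may not exist.

Assumption (ii) admits a much wider range of processes (Leung, 2022a). However, the
effect of treating everyone is then in general estimable only at rates slower than
$N^{-1/2}$, even with clustered designs (Leung, 2022b; Faridani and Niehaus, 2022).
Hu and Wager (2023) find a similar loss for time series with hidden states. The
estimator must use neighborhoods of growing radius, and fully treated
neighborhoods of that size are rare.

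This leaves a basic question. If the outcomes come from an unknown process with
feedback and hidden states, can one snapshot give parametric-rate inference about
allocations that were never tried? Here the observed outcomes have no local Markov
property. Different processes can produce the same data, and the information
matrix can be singular.

We answer yes for a broad class of finite-state processes. Result 1 shows that if
two of them nearly agree in their mean outcomes on finitely many local patterns,
then they nearly agree for every unit under every allocation. The loss is only a
constant factor. No rank, separation or identifiability condition is needed.
Result 2 turns this into an estimator, confidence bands and a bound on
misspecification bias. In particular, it covers contagion and latent confounding
of outcomes together, without having to tell them apart. Result 3 treats policies
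under which dependence ceases to be weak, and Result 4 shows what fails without
our conditions.

The closest antecedent of our argument is due to Belkin and Sinha (2010). For
independent data, they apply Hilbert's basis theorem to differences of moments at
two parameter values, and conclude that finitely many moments determine the
distribution in a polynomial family. We borrow this use of differences. Our setting
also requires (i) a bound that is uniform over infinitely many targets, and (ii)
stability when the basis functions are replaced by their analogues on an irregular
network. Our Lemma 2 provides both. It is a variant of Cartan's division theorem
with bounds (Herv\'e, 1963), which is used in a related way for Bautin ideals
(Fran\c{c}oise and Yomdin, 1997). Backward exploration of a random process is
familiar from perfect simulation (Propp and Wilson, 1996; Ferrari, Fern\'andez and
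Garcia, 2002). The passage from exponential tails to analyticity is classical in
percolation (Kesten, 1981).

Section 2 fixes notation. Section 3 gives the model, three examples and the finite
basis theorem. Section 4 develops estimation, Section 5 gives lower bounds, and
Section 6 discusses limitations. Proofs are in the Appendix.

\section*{\centering 2. NOTATION AND DEFINITIONS}

\subsection*{2.1 Preliminaries}

We observe a simple graph on $N$ units, with degrees at most a fixed $\Delta\ge2$.
Unit $i$ has covariates $L_i$ in a finite set, a treatment $A_i\in\{0,1\}$ and an
outcome $Y_i\in[0,1]$. Bold letters denote vectors over units, and
$\mathbf Y(\ba)$ is the potential outcome under the allocation
$\ba\in\{0,1\}^N$. Given the network, we assume consistency and ignorability:
\begin{equation}\label{ign}
\mathbf Y=\mathbf Y(\mathbf A),\qquad
\mathbf A\perp\!\!\!\perp\mathbf Y(\ba)\mid\mathbf L\quad\text{for all }\ba .
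\end{equation}
No model for $\mathbf A$ or $\mathbf L$ is fitted.

An \emph{environment} $\omega$ is a connected rooted graph, finite or infinite,
with degrees at most $\Delta$ and with each vertex marked by a covariate and a
treatment. Isomorphic environments are identified. Let $\omega_i(\ba)$ be the
component of unit $i$, rooted at $i$ and marked by $(\mathbf L,\ba)$. Write
$\omega_i=\omega_i(\mathbf A)$.

An \emph{$r$-pattern} is the set of all environments with a given induced marked
ball of radius $r$ around the root. The $r$-patterns form a finite partition
$\cP_r$, and the patterns of all radii generate a topology on environments. For a
pattern $P$, let $N_P$ be the number of units with $\omega_i\in P$.

\subsection*{2.2 Network causal effects}

Our targets are the means $\psi_i(\ba)=E\{Y_i(\ba)\mid\mathbf L\}$. For estimates
$\hat\psi_i(\ba)$ we use the loss
\begin{equation}\label{loss}
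\err=\frac1N\sum_{i=1}^N\max_{\ba}\,\bigl|\hat\psi_i(\ba)-\psi_i(\ba)\bigr| .
\end{equation}
The network average direct, spillover, total and overall effects (Hudgens and
Halloran, 2008) are differences of two averages of the $\psi_i(\ba)$. Each
therefore has error at most $2\,\err$. This holds simultaneously for all allocation
regimes, including a regime chosen after seeing the data.

\section*{\centering 3. A LOCAL MECHANISM MODEL FOR NETWORK DATA}

\subsection*{3.1 Local mechanisms}

Each unit has a \emph{type} $\tau$, which is a fixed function of its marked ball of
radius one. Let $\cS$ be a finite set of \emph{symbols}. Let $\Sigma$ be the set of
arrays $\theta=(\theta_{\tau s})$ that assign a distribution on $\cS$ to each type.

Units carry independent latent \emph{records}. The record of unit $j$ consists of a
sequence of i.i.d.\ symbols, with the distribution that $\theta$ assigns to its
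type, and an independent variable $U_j$ whose law does not involve $\theta$. In the
examples, symbols are thresholds, hidden traits or update rules, and $U_j$ contains
the times at which $j$ acts.

The outcome of a unit is computed from the records by a \emph{procedure}, which
begins by opening that unit. Each later step either opens a neighbor of an opened
unit or reads an unread symbol of an opened unit. Opening $j$ reveals $U_j$, the
marked ball of radius one around $j$, and the ties from $j$ to units already
opened. As a measurable function of what it has seen, the procedure chooses its
next step, or stops and returns a value in $[0,1]$. It does not see unit labels,
and refers to the neighbors of $j$ through a uniformly random ordering contained in
$U_j$. Let $T$ be the number of steps.

A \emph{model} is a procedure together with a compact set $\Theta\subset\Sigma$. A
\emph{mechanism} is a procedure with a value of $\theta$, and we denote it simply
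by $\theta$. Under the true mechanism $\theta^*$, the law of $\mathbf Y(\ba)$ given
$\mathbf L$ is obtained by running the procedure from every unit on the same
records. Let $\psi_\theta(\omega)$ be the expected output from the root of
$\omega$, so that $\psi_i(\ba)=\psi_{\theta^*}\{\omega_i(\ba)\}$.

\medskip\noindent\textbf{Condition 1.} There are $\gamma>0$, $B<\infty$ and a
neighborhood $\Theta^+$ of $\Theta$ in $\Sigma$ such that
$E_\theta e^{\gamma T}\le B$ for all $\theta\in\Theta^+$ and all environments.
\medskip

Let $\rho(r)$ be the supremum, over $\Theta$ and all environments, of the
probability of opening a unit at distance at least $r$ from the root. Put
$\rho(\infty)=0$. Condition 1 gives $\rho(r)\le Be^{-\gamma r}$. Runs on two
environments in the same $r$-pattern can be coupled to agree until a unit at
distance $r$ is opened. Hence
\begin{equation}\label{local}
|\psi_\theta(\omega)-\psi_\theta(\omega')|\le\rho(r)
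\quad\text{if $\omega,\omega'$ lie in the same $r$-pattern.}
\end{equation}

\noindent\textbf{Condition 2.} $\sum_{r\ge0}b(r)\rho(r)\le B$, where $b(r)$ bounds
the number of units at distance $r$ from any unit in the observed networks.
\medskip

On lattices, Condition 2 follows from Condition 1 after enlarging $B$.

\subsection*{3.2 Examples}

The claims in these examples are verified in Appendix A.5. Outcomes are binary.

\medskip\noindent\emph{Example 1 (structural equations with feedback).} Let
$\mathbf Y$ be the least solution of
\[
Y_i=f\Bigl(\sum_{j\sim i}Y_j,\ \tau_i,\ \epsilon_i\Bigr),\qquad i=1,\dots,N .
\]
Here $f$ is nondecreasing in its first argument and otherwise arbitrary. The errors
$\epsilon_i$ are i.i.d., with unknown law and arbitrary dimension. Unit $i$ then
acts through a threshold $t_i\in\{0,\dots,\Delta+1\}$, adopting when at least $t_i$
neighbors do (Granovetter, 1978). We take $t_i$ as its symbol, and call the unit
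\emph{responsive} if $1\le t_i\le\Delta$. Condition 1 holds if every type is
responsive with probability at most $q<1/(\Delta-1)$. Condition 2 holds on every
network if $q<1/(\Delta-1)^2$.

\medskip\noindent\emph{Example 2 (contagion with hidden states).} Each unit has a
state in a finite set, initially drawn independently from an unknown law depending
on its type. It changes state at unknown rates, with total at most $\Lambda$. The
rates are arbitrary functions of its own type and state and of the multiset of its
neighbors' types and states. The outcome is one binary coordinate of the state at
time $1$; an unknown observation time is absorbed in the rates. This includes SIR,
SEIR and SIS epidemics, complex contagion, misreported outcomes, and fixed hidden
traits that affect neighbors. Conditions 1 and 2 hold on every network for
\emph{every} $\Lambda$.

\medskip\noindent\emph{Example 3 (equilibria with latent traits).} Each unit has an
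independent hidden trait in a finite set. At rate one it redraws its outcome. The
success probability is an arbitrary function of its type and trait and of the
multiset of its neighbors' types, traits and outcomes. We observe the process in
equilibrium. Suppose that changing the neighbors' outcomes changes this probability
by at most $q$. Condition 1 holds if $q<1/\Delta$, and Condition 2 holds on every
network if $q<1/\{\Delta(\Delta-1)\}$.

Without traits, a logistic rule with symmetric weights gives the auto-logistic
chain graph. Degree-normalized weights are also allowed, although they do not in
general define the full conditionals of any joint law.

\subsection*{3.3 A finite basis for causal effects}

Fix a nonempty closed set $\cK$ of environments that is stable under changes of
treatment. Examples are all markings of $\mathbb Z^d$, all marked trees with
degrees in a given set, and the set of all environments.

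\begin{result}\label{r1}
Let two models, possibly the same, with parameter sets $\Theta$ and $\Theta'$
satisfy Condition 1. There are a radius $R\ge1$ and a constant $C$, depending only
on the models and $\cK$, with the following property. For each $R$-pattern $P$ that
meets $\cK$, let $\nu_P$ be any finitely supported probability measure on
$P\cap\cK$. Then for all $\theta\in\Theta$ and $\theta'\in\Theta'$,
\[
\sup_{\omega\in\cK}|\psi_\theta(\omega)-\psi_{\theta'}(\omega)|
\le C\max_P\left|\int(\psi_\theta-\psi_{\theta'})\,d\nu_P\right| .
\]
\end{result}

The inequality has no truncation error, although interference has unbounded range.
The radius does not grow with the accuracy required. The measures $\nu_P$ are
arbitrary, so it does not matter how treatment was assigned outside each ball.

\section*{\centering 4. PATTERN G-COMPUTATION}

\subsection*{4.1 Estimation and inference}

For any mechanism $\theta$, define
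\[
D_P(\theta)=\frac1N\sum_{i:\,\omega_i\in P}\{Y_i-\psi_\theta(\omega_i)\},
\qquad
Q(\theta)^2=\sum_{r\ge1}2^{-r}\sum_{P\in\cP_r}D_P(\theta)^2 .
\]
\emph{Pattern g-computation} takes any minimizer $\hat\theta$ of $Q$ over $\Theta$
and reports $\hat\psi_i(\ba)=\psi_{\hat\theta}\{\omega_i(\ba)\}$. These means can be
evaluated by simulating the fitted mechanism. The method does not use $R$, $C$ or
$\cK$, and $\hat\theta$ itself need not converge.

Two features of the network enter the bounds. The first is
$\kappa_N=\min_P N_P/N$, the minimum being over the $R$-patterns that meet $\cK$.
The second measures departure from $\cK$. Let $r_i\le\infty$ be the supremum of the
radii $r$ for which the $r$-pattern of $\omega_i$ meets $\cK$, with $r_i=0$ if there
is none. It does not depend on the treatments. Put
\[
\varepsilon_N=\frac1N\sum_{i=1}^N\rho(r_i).
\]

\noindent\textbf{Condition 3.} For each pattern $P$ that meets $\cK$, the frequency
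$N_P/N$ exceeds a positive constant with probability tending to one. Also
$\varepsilon_N=O_p(N^{-1/2})$.
\medskip

Appendix A.5 verifies Condition 3 for discrete tori. It also does so for uniformly
random graphs with prescribed degrees, when Condition 2 holds with
$b(r)=\Delta(\Delta-1)^{r-1}$. In both cases it suffices that the covariates are
i.i.d.\ with full support and that treatment is \emph{locally positive}: for some
$\sigma>0$,
\begin{equation}\label{pos}
\sigma\le\Pr(A_i=1\mid\mathbf A_{-i},\mathbf L,\text{network})\le1-\sigma .
\end{equation}
Treatments may otherwise be arbitrarily dependent.

\begin{result}\label{r2}
Below, $C$ depends only on $\cK$ and the models involved.
\begin{enumerate}
\item[(a)] Take two models as in Result 1, and let $\rho$ be the larger of their two
functions. For all $\theta\in\Theta$, $\theta'\in\Theta'$, all units $i$ and all
allocations $\ba$,
\[
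\bigl|\psi_\theta\{\omega_i(\ba)\}-\psi_{\theta'}\{\omega_i(\ba)\}\bigr|
\le\frac{C}{\kappa_N}\{Q(\theta)+Q(\theta')+\varepsilon_N\}+2\rho(r_i).
\]
\item[(b)] Suppose that \eqref{ign} and Conditions 1 and 2 hold. Then for every $N$
and every $\theta^*\in\Theta$,
\[
E(\err\mid\mathbf L,\mathbf A)\le\frac{C}{\kappa_N}\,(N^{-1/2}+\varepsilon_N).
\]
In particular, $\err=O_p(N^{-1/2})$ under Condition 3.
\item[(c)] Under the assumptions of (b), fix $\xi\in(0,1)$. Let $q_\theta$ be the
$(1-\xi)$-quantile of $Q(\theta)$ under $\theta$, given $(\mathbf L,\mathbf A)$.
Take as the band for $\psi_i(\ba)$ the range of $\psi_\theta\{\omega_i(\ba)\}$ over
$\{\theta\in\Theta:Q(\theta)\le q_\theta\}$. With probability at least $1-\xi$, the
bands cover $\psi_i(\ba)$ for all $i$ and $\ba$ at once. Their widths are at most
\[
\frac{C}{\kappa_N}\{(\xi N)^{-1/2}+\varepsilon_N\}+2\rho(r_i).
\]
\item[(d)] Suppose that \eqref{ign} holds, that models $\Theta_1,\Theta_2,\dots$ each
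satisfy Conditions 1--3, and that $\theta^*$ belongs to one of them. Minimize
$Q(\theta)+kN^{-1/2}$ over $k\ge1$ and $\theta\in\Theta_k$. The resulting estimates
satisfy $\err=O_p(N^{-1/2})$.
\end{enumerate}
\end{result}

The rate is optimal for any model that contains an interval of i.i.d.\ Bernoulli
laws for the outcomes. To illustrate (d), let $\Theta_k$ be Example 2 with $k$ values
of the hidden state and $\Lambda=k$. On tori and on the random graphs above, a single
estimator is then root-$N$ consistent for \emph{every} process in Example 2.

Part (a) also gives a specification check. Apply it to a fitted working model and to
the truth, which may lie in a different model. Up to terms of order $N^{-1/2}$, the
average error of the working model's causal predictions is at most a constant times
its observed lack of fit $Q$.

\subsection*{4.2 Policies that trigger a cascade}

Condition 1 concerns every allocation. Yet a small program may have only local
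effects while a large one sets off a cascade. We now restrict the mechanism only
under the allocation that was actually used.

Let the network be a discrete torus of fixed dimension, or a uniformly random
$\Delta$-regular graph. Let treatments be i.i.d.\ Bernoulli$(\alpha)$, independent
of the network, with $0<\alpha<1$. We omit covariates, since i.i.d.\ heterogeneity
can be carried by the symbols. Let $\nu$ be the law of the limiting environment,
namely $\mathbb Z^d$ or the $\Delta$-regular tree with i.i.d.\ treatments. The
procedure is assumed to stop on finite networks.

\medskip\noindent\textbf{Condition 1$'$.} $\Theta$ is a convex polytope with
nonempty interior in $\Sigma$. For some $\gamma>0$ and $B<\infty$,
$\int E_\theta e^{\gamma T}d\nu\le B$ for all $\theta$ in a neighborhood of $\Theta$.
\medskip

Fix a new treatment probability $\alpha'\in[0,1]$. Let $\nu_n$ be the law obtained
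from $\nu$ by using $\alpha'$ within distance $n$ of the root. The mean outcome as
the policy is rolled out to the infinite population is
\[
\varphi(\theta)=\limsup_{n\to\infty}\int\psi_\theta\,d\nu_n .
\]
For a radius $r$, let $\hat\theta$ minimize
$\sum_{P\in\cP_r}\{\hat m_P-m_P(\theta)\}^2$ over $\Theta$, where
\[
\hat m_P=\frac1N\sum_{i:\,\omega_i\in P}Y_i,\qquad
m_P(\theta)=\int_P\psi_\theta\,d\nu .
\]

\begin{result}\label{r3}
Under Condition 1\/$'$ there is $r_0$ such that the following hold for every fixed
$r\ge r_0$ and Lebesgue-almost every $\theta^*\in\Theta$.
\begin{enumerate}
\item[(a)] There are random $\tilde\theta\in\Theta$ with
$\tilde\theta-\theta^*=O_p(N^{-1/2})$ such that, with probability tending to one,
$\varphi(\hat\theta)=\varphi(\tilde\theta)$ for every $\alpha'$.
\item[(b)] In Example 1, let the type be the unit's own treatment. Let $\Theta$
consist of all pairs of threshold laws such that treatment stochastically lowers the
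threshold and
\[
(1-\alpha)q_0+\alpha q_1\le q .
\]
Here $q_a$ is the probability of being responsive under treatment $a$, and
$0<q<1/(\Delta-1)$ is fixed. Then Condition 1\/$'$ holds. For each
$\alpha'\in[\alpha,1]$, $\varphi(\theta)$ is the probability of adoption in the least
equilibrium of the infinite network under Bernoulli$(\alpha')$ treatment. For almost
every $\theta^*$,
\[
\varphi(\hat\theta)-\varphi(\theta^*)=O_p(N^{-1/2}).
\]
\end{enumerate}
\end{result}

When $\alpha$ is small, (b) allows $q_1$ to be close to one. On a tree with
$\Delta\ge3$, for example, treating everyone can then spread adoption from a few
seeds to most of the population. All clusters of responsive units in the experiment
are small, but the size of this cascade is still estimated at the parametric rate.

\section*{\centering 5. LOWER BOUNDS}

The next result shows that the rate does not follow from decay of interference
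alone. It also shows that Condition 3 cannot be dropped, and explains why Result 3
concerns a roll-out limit. Part (a) is a network analogue of the phenomenon found by
Hu and Wager (2023).

\begin{result}\label{r4}
Let treatments be i.i.d.\ Bernoulli$(\alpha)$ with $0<\alpha<1$. Let the target be
$N^{-1}\sum_i\psi_i(1,\dots,1)$, and fix $c>0$. In each case below, for infinitely
many $N$, every estimator has error at least $N^{-c}$ with probability at least $1/4$
under some admissible mechanism.
\begin{enumerate}
\item[(a)] The network is a cycle. All models that satisfy Conditions 1 and 2 with
suitable fixed $\gamma$ and $B$ are admissible.
\item[(b)] The network is a suitable union of paths. One suitable model that
satisfies Conditions 1 and 2 is admissible.
\item[(c)] The network is a cycle. One suitable model that satisfies Condition
1\/$'$ is admissible. Here $N^{-c}$ can be replaced by $1/2$.
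\end{enumerate}
\end{result}

\section*{\centering 6. CONCLUSION}

Parametric-rate inference about treatment allocations on a network requires neither a
Markov property of the outcomes nor identification of the process behind them. It
suffices that the process is local and finitely described, that its dependence
clusters are small, and that finitely many patterns recur.

Several limitations remain. The proof gives no numerical bound on $R$, $C$ or $r_0$,
and these may be large. The coverage in Result 2(c) does not depend on them, but the
bands may be wide in moderate samples. We assume bounded degrees, known ties and
discrete confounders. Strongly coupled equilibria in the observed data are not
covered, including some chain graphs whose parameters can be estimated by coding.
Finally, we estimate effects of treatments, and make no claim to separate contagion
from latent confounding.

\section*{\centering REFERENCES}
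{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Belkin, M. and Sinha, K. (2010). Polynomial learning of distribution families.
\emph{FOCS}. arXiv:1004.4864.

Bhattacharya, S. and Sen, S. (2024). Causal effect estimation under network
interference with mean-field methods. arXiv:2407.19613.

Bhattacharya, S. and Sen, S. (2025). Causal inference under interference:
computational barriers and algorithmic solutions. arXiv:2512.08252.

Bierstone, E. and Milman, P. (1988). Semianalytic and subanalytic sets.
\emph{Publ.\ Math.\ IH\'ES} 67.

van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal
structures. \emph{Duke Math.\ J.} 84.

Faridani, S. and Niehaus, P. (2022). Linear estimation of global average treatment
effects. arXiv:2209.14181.

Ferrari, P., Fern\'andez, R. and Garcia, N. (2002). Perfect simulation for
interacting point processes, loss networks and Ising models. \emph{Stoch.\ Proc.\
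Appl.} 102.

Fran\c{c}oise, J.-P. and Yomdin, Y. (1997). Bernstein inequalities and applications
to analytic geometry and differential equations. \emph{J.\ Funct.\ Anal.} 146.

Granovetter, M. (1978). Threshold models of collective behavior. \emph{Amer.\ J.\
Sociol.} 83.

Gunning, R. and Rossi, H. (1965). \emph{Analytic Functions of Several Complex
Variables}. Prentice-Hall.

Herv\'e, M. (1963). \emph{Several Complex Variables: Local Theory}. Oxford.

van der Hofstad, R. (2017, 2024). \emph{Random Graphs and Complex Networks},
Volumes 1 and 2. Cambridge.

Hu, Y. and Wager, S. (2023). Off-policy evaluation in partially observed Markov
decision processes under sequential ignorability. \emph{Ann.\ Statist.} 51.

Hudgens, M. and Halloran, M. E. (2008). Toward causal inference with interference.
\emph{JASA} 103.

Kesten, H. (1981). Analyticity properties and power law estimates of functions in
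percolation theory. \emph{J.\ Stat.\ Phys.} 25.

Lauritzen, S. and Richardson, T. (2002). Chain graph models and their causal
interpretations. \emph{JRSS B} 64.

Leung, M. (2022a). Causal inference under approximate neighborhood interference.
\emph{Econometrica} 90.

Leung, M. (2022b). Rate-optimal cluster-randomized designs for spatial interference.
\emph{Ann.\ Statist.} 50.

Liu, J., Zhang, D. and Tchetgen Tchetgen, E. (2025). Auto-doubly robust estimation
of causal effects on a network. arXiv:2506.23332.

Ogburn, E., Shpitser, I. and Lee, Y. (2020). Causal inference, social networks and
chain graphs. \emph{JRSS A} 183.

Ogburn, E., Sofrygin, O., D\'iaz, I. and van der Laan, M. (2024). Causal inference
for social network data. \emph{JASA} 119.

Propp, J. and Wilson, D. (1996). Exact sampling with coupled Markov chains and
applications to statistical mechanics. \emph{Random Struct.\ Alg.} 9.

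Robins, J. (1986). A new approach to causal inference in mortality studies with a
sustained exposure period. \emph{Math.\ Modelling} 7.

Tchetgen Tchetgen, E., Fulcher, I. and Shpitser, I. (2021). Auto-g-computation of
causal effects on a network. \emph{JASA} 116. arXiv:1709.01577.

Wu, Y. and Bhattacharya, R. (2025). Network causal effect estimation in graphical
models of contagion and latent confounding. \emph{CLeaR}. arXiv:2411.01371.
\par}

\newpage
\begin{center}{\LARGE\textit{Appendix}}\end{center}

Throughout, $\|\cdot\|$ is the supremum norm on the domain of a function.

\subsection*{A.1 Proof of Result 1}

\begin{lemma}\label{l1}
Under Condition 1 there is an open complex neighborhood $\cU$ of $\Theta$ on which
every function $\theta\mapsto\psi_\theta(\omega)$ has a holomorphic extension
$\Psi_\omega$ with $\|\Psi_\omega\|\le B$. If $\omega$ and $\omega'$ lie in the same
$r$-pattern, then $\|\Psi_\omega-\Psi_{\omega'}\|\le2Be^{-\gamma r/2}$. Under
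Condition 1\/$'$, the functions $m_P$ have holomorphic extensions, bounded by $B$,
to a common neighborhood of $\Theta$.
\end{lemma}

\begin{proof}
Given the variables $U_j$, the procedure is a decision tree in the symbols. A leaf
$\ell$ has an output $y(\ell)\in[0,1]$, a number of steps $T(\ell)$, and a monomial
$z^\ell$. The monomial has one factor $z_{\tau s}$ for each reading of symbol $s$ at
a unit of type $\tau$, so its degree is at most $T(\ell)$. Define
\[
\Psi_\omega(z)=E_U\sum_\ell y(\ell)z^\ell .
\]
This equals $\psi_\theta(\omega)$ at $z=\theta\in\Theta$.

For $\theta\in\Theta$ and $\eta>0$, let
$\theta^\eta_{\tau s}=(\theta_{\tau s}+\eta)/(1+|\cS|\eta)$. By compactness we can
choose $\eta$ so that $\theta^\eta\in\Theta^+$ for all $\theta\in\Theta$ and
$1+|\cS|\eta\le e^{\gamma/2}$. Let $\cU$ be the set of complex arrays within
distance $\eta$, strictly and in every coordinate, of some $\theta\in\Theta$. For
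such $z$ and $\theta$ we have $|z_{\tau s}|\le e^{\gamma/2}\theta^\eta_{\tau s}$.
Hence for $r\ge0$,
\[
E_U\sum_{\ell:\,T(\ell)>r}|z^\ell|
\le E_{\theta^\eta}\bigl[e^{\gamma T/2}1\{T>r\}\bigr]\le Be^{-\gamma r/2}.
\]
The leaves with $T(\ell)\le r$ contribute a polynomial that depends only on the
$r$-pattern of $\omega$. So $\Psi_\omega$ is a uniform limit of polynomials on
$\cU$, and both bounds follow. For $m_P$, use the same argument with $E_U$ replaced
by $\int_PE_U\,d\nu$.
\end{proof}

\begin{lemma}\label{l2}
Let $\cU\subset\mathbb C^p$ be open and $K\subset\cU$ compact. Let $\mathcal F$ be a
nonempty set of bounded holomorphic functions on $\cU$, with closed linear span
$\cJ$. There are $f_1,\dots,f_m\in\mathcal F$ and $C,\eta>0$ such that, whenever
$g_1,\dots,g_m\in\cJ$ satisfy $\|g_k-f_k\|\le\eta$,
\[
|g(z)|\le C\|g\|\max_k|g_k(z)|\qquad\text{for all }g\in\cJ,\ z\in K .
\]
\end{lemma}

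\begin{proof}
Fix $z_0\in K$. The ring of germs of holomorphic functions at $z_0$ is Noetherian
(R\"uckert's basis theorem; Gunning and Rossi, 1965, Chapter II). Thus the ideal
generated by the germs of $\cJ$ is generated by the germs of finitely many
$h_j\in\cJ$. Each $g\in\cJ$ is, near $z_0$, a combination of the $h_j$ with
holomorphic, hence locally bounded, coefficients. It follows that $\cJ$ is the union
of the sets
\[
E_n=\Bigl\{g\in\cJ:\ |g(z)|\le n\max_j|h_j(z)|
\text{ for all }z\in\cU\text{ with }|z-z_0|<1/n\Bigr\}.
\]
These sets are closed, convex and symmetric, and $\cJ$ is a Banach space. By Baire's
theorem some $E_n$ has an interior point, and therefore contains a closed ball of
radius $\delta>0$ about zero. By scaling,
$|g(z)|\le(n/\delta)\|g\|\max_j|h_j(z)|$ for every $g\in\cJ$ when $|z-z_0|<1/n$.

Cover $K$ by finitely many such neighborhoods, and pool their functions $h_j$. With
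$H(z)=\max_j|h_j(z)|$, we obtain $c>0$ such that
\begin{equation}\label{baire}
|g(z)|\le c\|g\|H(z)\qquad(g\in\cJ,\ z\in K).
\end{equation}
Choose $f_1,\dots,f_m\in\mathcal F$ and coefficients $c_{jk}$ with
$\|h_j-\sum_kc_{jk}f_k\|\le1/(4c)$ for every $j$. Let
$M=1+\max_j\sum_k|c_{jk}|$ and $\eta=1/(4cM)$. For $g_k$ as in the statement, the
function $h_j-\sum_kc_{jk}g_k$ lies in $\cJ$ and has norm at most $1/(2c)$. Applying
\eqref{baire} to it gives
\[
|h_j(z)|\le M\max_k|g_k(z)|+\tfrac12H(z)\qquad(z\in K).
\]
Hence $H\le2M\max_k|g_k|$ on $K$, and \eqref{baire} proves the lemma with $C=2cM$.
\end{proof}

\begin{proof}[Proof of Result 1]
Take constants $\gamma,B$ valid for both models. Let $\Psi_\omega$ on $\cU$ and
$\Psi'_\omega$ on $\cU'$ be their extensions from Lemma \ref{l1}, and put
\[
F_\omega(z,z')=\Psi_\omega(z)-\Psi'_\omega(z').
\]
Apply Lemma \ref{l2} on $\cU\times\cU'$, with $K=\Theta\times\Theta'$ and
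$\mathcal F=\{F_\omega:\omega\in\cK\}$. It gives functions
$F_{\omega^1},\dots,F_{\omega^m}$ and a tolerance $\eta$. Choose $R\ge1$ with
$4Be^{-\gamma R/2}\le\eta$, and let $P_k$ be the $R$-pattern of $\omega^k$.

The function $g_k=\int F_\omega\,d\nu_{P_k}$ lies in $\cJ$. By Lemma \ref{l1} it is
within $\eta$ of $F_{\omega^k}$. Now take $g=F_\omega$ for any $\omega\in\cK$, use
$\|F_\omega\|\le2B$, and evaluate at $(\theta,\theta')$.
\end{proof}

\subsection*{A.2 Proof of Result 2}

\emph{Part (a).} Write $\delta=\psi_\theta-\psi_{\theta'}$ and assume $\kappa_N>0$.
For each $i$ choose $\tilde\omega_i\in\cK$ in the $r_i$-pattern of $\omega_i$. If
$r_i=\infty$, take $\omega_i$ itself, which lies in $\cK$ because $\cK$ is closed. If
$r_i=0$, take any element of $\cK$. By \eqref{local} and $\rho(0)=1$,
\[
|\delta(\omega_i)-\delta(\tilde\omega_i)|\le2\rho(r_i).
\]
Let $P$ be an $R$-pattern that meets $\cK$. If $\omega_i\in P$, then $r_i\ge R$ and
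so $\tilde\omega_i\in P$. Let $\nu_P$ be the empirical law of these
$\tilde\omega_i$. Then
\[
\frac{N_P}{N}\left|\int\delta\,d\nu_P\right|
\le|D_P(\theta)-D_P(\theta')|+2\varepsilon_N
\le2^{R/2}\{Q(\theta)+Q(\theta')\}+2\varepsilon_N .
\]
Result 1 now bounds $\sup_\cK|\delta|$. Since $\cK$ is stable under changes of
treatment, the same approximation applies to $\omega_i(\ba)$. It gives
$|\delta\{\omega_i(\ba)\}|\le\sup_\cK|\delta|+2\rho(r_i)$, which proves (a).

\medskip\noindent\emph{A variance bound.} Condition on $(\mathbf L,\mathbf A)$. By
\eqref{ign}, $\mathbf Y$ has the law generated by $\theta^*$ at allocation
$\mathbf A$. Let $X$ be the collection of records and $X'$ an independent copy. Let
$\mathcal C_i(X)$ be the set of units opened from $i$.

Define $X''$ to equal $X$ on $\mathcal C_i(X)$ and $X'$ elsewhere. The event
$\{\mathcal C_i(X)=S\}$ depends only on the records in $S$, so $X''$ has the law of
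$X$. Moreover $Y_i(X'')=Y_i(X)$, and $Y_j(X'')=Y_j(X')$ unless $\mathcal C_j(X')$
meets $\mathcal C_i(X)$. With $d$ denoting graph distance, it follows that
\[
|\mathrm{cov}(Y_i,Y_j)|=\bigl|E[Y_i(X)\{Y_j(X'')-Y_j(X')\}]\bigr|
\le\sum_k\rho\{d(i,k)\}\rho\{d(j,k)\}.
\]
By Condition 2 the sum of this over $j$ is at most $B^2$. Hence
$E\,D_P(\theta^*)^2\le B^2N_P/N^2$. Since $\sum_{P\in\cP_r}N_P=N$ for each $r$,
\begin{equation}\label{var}
E\{Q(\theta^*)^2\mid\mathbf L,\mathbf A\}\le B^2/N .
\end{equation}

\noindent\emph{Part (b).} By Lemma \ref{l1}, $Q$ is continuous, so a minimizer
exists, and $Q(\hat\theta)\le Q(\theta^*)$. Apply (a) to $\hat\theta$ and $\theta^*$,
average over $i$, and use \eqref{var}.

\medskip\noindent\emph{Part (c).} The set contains $\theta^*$ with probability at
least $1-\xi$, by the definition of $q_{\theta^*}$. Inequality \eqref{var} holds
under every $\theta\in\Theta$, so Markov's inequality gives
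$q_\theta\le B(\xi N)^{-1/2}$. Apply (a) to any two points of the set.

\medskip\noindent\emph{Part (d).} Let $\theta^*\in\Theta_{k^*}$, and let
$(\hat k,\hat\theta)$ be the minimizer. By \eqref{var},
\[
\sqrt N\,Q(\hat\theta)+\hat k\le\sqrt N\,Q(\theta^*)+k^*=O_p(1).
\]
Thus $\hat k$ is bounded in probability and $Q(\hat\theta)=O_p(N^{-1/2})$. On the
event $\hat k\le k_1$, apply (a) to the finitely many pairs
$(\Theta_k,\Theta_{k^*})$ with $k\le k_1$, and use Condition 3. Then let $k_1$ be
large. \qed

\subsection*{A.3 Proof of Result 3}

\emph{Step 1: finitely many moments determine $\varphi$.} Apply Lemmas \ref{l1} and
\ref{l2} to the functions $m_P(z)-m_P(z')$, where $P$ ranges over all patterns. Let
$r_0$ be the largest radius among the patterns selected. Fix $r\ge r_0$ and write
$m=(m_P)_{P\in\cP_r}$.

Suppose that $m(\theta)=m(\theta')$. Each selected pattern is a union of
$r$-patterns, so Lemma \ref{l2} gives $m_P(\theta)=m_P(\theta')$ for every pattern.
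Any two patterns are nested or disjoint, and patterns generate the Borel sets. Hence
$\psi_\theta=\psi_{\theta'}$ $\nu$-almost everywhere. Each $\nu_n$ is absolutely
continuous with respect to $\nu$, because it changes finitely many treatments.
Therefore $\varphi(\theta)=\varphi(\theta')$ for every $\alpha'$.

\medskip\noindent\emph{Step 2: sampling error.} Put $Z_i=Y_i1\{\omega_i\in P\}$, and
let $I,J$ be independent uniform units. Computing $Z_i$ requires inspecting at most
$W=c(1+T)$ units and ties, where $c$ depends only on $r$ and $\Delta$. Take two
independent copies of this computation under $\nu$, of sizes $W_1$ and $W_2$. These
sizes have exponential tails.

On a torus, translate the copies to $I$ and $J$. They reproduce $(Z_I,Z_J)$ unless
the inspected sets touch or one wraps around. The first event has probability
$O\{E(W_1W_2)/N\}$. The second has probability exponentially small in the side
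length.

In the configuration model, reveal the pairing of half-edges as it is needed, and
set $Z_i=0$ if a loop or repeated edge is met. The copies reproduce $(Z_I,Z_J)$
unless some unit is reached twice. This has probability $O\{E(W_1+W_2)^2/N\}$.

In both cases,
\[
E\{\hat m_P-m_P(\theta^*)\}^2
=E[\{Z_I-m_P(\theta^*)\}\{Z_J-m_P(\theta^*)\}]=O(1/N).
\]
A configuration model with bounded degrees is simple with probability bounded away
from zero, and is then uniform (van der Hofstad, 2017, Chapter 7). So the bound also
holds for random regular graphs. By the definition of $\hat\theta$,
\begin{equation}\label{mom}
|m(\hat\theta)-m(\theta^*)|\le2|\hat m-m(\theta^*)|=O_p(N^{-1/2}).
\end{equation}

\noindent\emph{Step 3: a local inverse.} The map $m$ is real analytic on a connected
neighborhood of $\Theta$ in its affine hull. Let $e$ be its maximal rank, which is
attained outside a null set. If $e=0$, then $m$ is constant and we take
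$\tilde\theta=\theta^*$. Assume $e\ge1$.

We use the following standard fact (Bierstone and Milman, 1988; van den Dries and
Miller, 1996). The image of a compact polytope under an analytic map of rank at most
$e$ is a compact subanalytic set of dimension at most $e$. It has a finite partition
into analytic submanifolds, called strata, such that the closure of each stratum is
that stratum together with strata of smaller dimension.

Let $Z$ be the union of the strata of $m(\Theta)$ of dimension less than $e$. It is
closed. Near a point of rank $e$, the map $m$ is a submersion onto an
$e$-dimensional manifold, in which $Z$ is null. By Fubini's theorem, $m^{-1}(Z)$ is
null. Hence almost every $\theta^*$ is an interior point of rank $e$ with
$m(\theta^*)\notin Z$.

For such $\theta^*$, the \emph{whole} image $m(\Theta)$ coincides near $m(\theta^*)$
with one $e$-dimensional stratum, and $m$ is a submersion into that stratum at
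$\theta^*$. So $m$ has a smooth right inverse $\iota$, defined near $m(\theta^*)$ in
$m(\Theta)$, with values in $\Theta$ and $\iota\{m(\theta^*)\}=\theta^*$. Put
$\tilde\theta=\iota\{m(\hat\theta)\}$ when this is defined, and
$\tilde\theta=\theta^*$ otherwise. Part (a) follows from \eqref{mom} and Step 1.

\medskip\noindent\emph{Step 4: the threshold model.} The constraints on $\Theta$ are
linear and can hold strictly. Under $\nu$, units are independently responsive with
probability $(1-\alpha)q_0+\alpha q_1$. The branching bound of Appendix A.5 therefore
gives Condition 1$'$.

For $\theta\in\Sigma$, let $\varphi^*(\theta)$ be the probability that the root adopts
in the least equilibrium of the infinite network under Bernoulli$(\alpha')$
treatment. Since degrees are finite, a unit adopts in this equilibrium exactly when
it adopts after finitely many rounds of updating, started from no adoption. Thus
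$\varphi^*$ is an increasing limit of polynomials. It does not decrease when
thresholds are stochastically lowered.

Let $\theta\in\Theta$ and $\alpha'\ge\alpha$. Couple treatments so that the new policy
treats every unit treated by the old one. Couple thresholds so that treatment never
raises them. Adoption under $\nu_n$ then implies adoption under the new policy.
Conversely, adoption under the new policy is determined by a finite ball, and so
occurs under $\nu_n$ for all large $n$. Hence $\varphi=\varphi^*$ on $\Theta$.

Let $v$ be the direction that, for both types, moves unit mass from threshold
$\Delta+1$ to threshold $0$. The function $t\mapsto\varphi^*(\theta+tv)$ is monotone.
By Lebesgue's differentiation theorem and Fubini's theorem, it has a finite
derivative at $t=0$ for almost every $\theta$. Take such an interior $\theta$, and let
$\theta+u\in\Sigma$ with $\max|u_{\tau s}|\le\eta$ and $\eta$ small. Comparing
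distribution functions gives
\[
\varphi^*\{\theta-(\Delta+1)\eta v\}\le\varphi^*(\theta+u)
\le\varphi^*\{\theta+(\Delta+1)\eta v\}.
\]
Hence $\varphi^*(\theta+u)-\varphi^*(\theta)=O(|u|)$ as $u\to0$. Apply this at
$\theta^*$ with $u=\tilde\theta-\theta^*$, and use (a). \qed

\subsection*{A.4 Proof of Result 4}

Let each unit's symbol be \emph{active} or \emph{inactive}. In each construction,
$Y_i=1$ exactly when all units in a specified set are treated and active. The
procedure inspects these units in turn and stops at the first failure.

Under $\theta^0$ no unit is active, so all outcomes and the target are zero. Under
$\theta^1$ each unit is active with probability $p$. Suppose that, under $\theta^1$,
some observed outcome equals one with probability at most $1/2$. Then the two laws of
the data are within $1/2$ in total variation. Every estimator therefore misses by at
least half the difference between the targets, with probability at least $1/4$, under
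one of the two mechanisms.

For (a) and (b), choose $p<1$ so close to one that $c'=\log p/\log(\alpha p)<c$. The
number of steps is at most a constant times a geometric variable. So Conditions 1 and
2 hold on paths and cycles, with constants that do not depend on the specified set.

For (a), the set consists of $k$ consecutive units, starting at $i$ and proceeding in
a random direction. Take $k=\lceil\log(2N)/\log\{1/(\alpha p)\}\rceil$. Some outcome
equals one with probability at most $N(\alpha p)^k\le1/2$. The target under
$\theta^1$ is $p^k\ge p(2N)^{-c'}$.

For (b), the set is the component of $i$, so the procedure does not depend on $N$.
The network consists of $\lfloor(\alpha p)^{-k}/2\rfloor$ paths with $k$ units each.
Some outcome equals one with probability at most $1/2$. For large $k$ the target is
$p^k\ge(4N)^{-c'}$.

For (c), use the procedure of (b) on a cycle, with $\Theta=\Sigma$ and $p=1$. The
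procedure stops at the first untreated unit, so Condition 1$'$ holds. Some outcome
equals one with probability $\alpha^N$, and the two targets are $0$ and $1$. \qed

\subsection*{A.5 Verification of the conditions}

We use two standard facts. A subcritical Galton--Watson process with bounded
offspring has total size with an exponential tail. A linear birth process with a
fixed litter size has, at each fixed time, a population with an exponential tail.

\medskip\noindent\emph{Example 1.} Read the threshold of the root. Whenever a unit is
responsive, open its neighbors and read their thresholds. The outcomes of
non-responsive units are fixed, so the least solution at the root is determined by
the explored set. After the first generation, this set is dominated by a branching
process with $\Delta-1$ children with probability $q$ and none otherwise. Condition 1
follows, with $\Theta^+$ defined by a slightly larger $q$. Counting paths of
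responsive units gives $\rho(r)\le\Delta(\Delta-1)^{r-1}q^r$ for $r\ge1$. Since
$b(r)\le\Delta(\Delta-1)^{r-1}$ on every network, the claim about Condition 2 follows.

\medskip\noindent\emph{Example 2.} Let $U_j$ contain a Poisson clock of rate
$\Lambda$. A symbol consists of a state and a map from neighborhood configurations to
states. The first symbol gives the initial state, and one further symbol gives the
map applied at each ring. Every table of rates arises by drawing the coordinates of
the map independently.

Sweep backward from time $1$, and keep the set of units whose earlier states are
needed. Each ring of such a unit adds at most $\Delta$ units. After $n$ rings have
been found, further rings occur at rate at most $\Lambda(1+\Delta n)$. Comparison with
a linear birth process gives Condition 1 on all of $\Sigma$. Reaching distance $r$
requires $r$ rings at decreasing times along a walk. Hence
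$\rho(r)\le(\Delta\Lambda)^r/r!$, which gives Condition 2.

\medskip\noindent\emph{Example 3.} Fix the types and traits in a neighborhood, and let
$p(y)$ be the update probability when the neighbors' outcomes are $y$. For $q>0$ put
$c=\min\{\min_yp(y),1-q\}$. Then
\[
p(y)=(1-q)\frac{c}{1-q}+q\,\frac{p(y)-c}{q},
\]
and both fractions lie in $[0,1]$. So each update can be represented by a random map
that, with probability $1-q$, ignores the neighbors' outcomes. Take symbols to consist
of a trait and such a map, and let $U_j$ contain a rate-one clock on $(-\infty,0]$.

Examine the last update of the root, reading the traits that it needs. If it uses the
neighbors' outcomes, examine their preceding updates, and continue in this way. Each
newly examined update has a fresh symbol. It leads to at most $\Delta$ more updates
with probability at most $q$, and otherwise to none. If $q\Delta<1$, this search is
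subcritical, returns the equilibrium outcome and satisfies Condition 1. Counting walks
gives $\rho(r)\le(q\Delta)^{r-1}$ for $r\ge1$, and hence the claim about Condition 2.

\medskip\noindent\emph{Condition 3.} First suppose that an unmarked ball occurs around
a positive fraction of units. Since degrees are bounded, a number of these balls
proportional to $N$ are disjoint. With i.i.d.\ covariates of full support, independent
of the network, a positive fraction of them carry any prescribed covariates. By
\eqref{pos}, each such ball of size $n$ carries prescribed treatments with probability
at least $\sigma^n$, given all treatments outside it. Comparison with a binomial
variable shows that every marking has positive frequency with probability tending to
one.

For the torus of side $n$ in dimension $d$, let $\cK$ be all markings of
$\mathbb Z^d$. Then $r_i\ge n/2-2$, so $\varepsilon_N$ is exponentially small in $n$.

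For random graphs, let $\Delta\ge3$. Let the degrees lie in a set
$D\subset\{1,\dots,\Delta\}$, with empirical law converging to a law with support $D$.
Let $\cK$ be all marked trees with degrees in $D$. The graphs converge locally in
probability to the corresponding unimodular Galton--Watson tree (van der Hofstad,
2024, Chapter 4). So every unmarked ball of $\cK$ has positive limiting frequency.

If $r_i=r<\infty$, then the ball of radius $r+1$ around $i$ is not a tree. Revealing
this ball in the configuration model involves $O\{(\Delta-1)^r\}$ half-edges. It
therefore contains a cycle with probability at most $C(\Delta-1)^{2r}/N$.
Conditioning on simplicity changes only $C$. Since $\min(1,x)\le\sqrt x$,
\[
E\varepsilon_N\le\sum_{r\ge0}\rho(r)\min\{1,C(\Delta-1)^{2r}/N\}
\le\sqrt{C/N}\sum_{r\ge0}(\Delta-1)^r\rho(r).
\]
The last sum is finite when Condition 2 holds with $b(r)=\Delta(\Delta-1)^{r-1}$. This
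proves Condition 3. \qed

\end{document}
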